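\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Sin}{\Sigma^{\mathrm{in}}}
\newcommand{\Sout}{\Sigma^{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\title{Nonintegrability and Chaos near Heteroclinic Cycles\\ of Saddle-Centers with Unequal Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
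We study real-analytic two-degree-of-freedom Hamiltonian systems with saddle-centers joined by heteroclinic orbits. Yagasaki and Yamanaka showed that noncommuting monodromy matrices of the normal variational equation give transverse heteroclinic orbits between nearby periodic orbits, if the connection lies in an invariant plane and the two frequencies agree. For unequal frequencies these orbits need not exist. We prove that one noncommuting pair nevertheless forces horseshoes near a cycle of any length, with no invariant plane, provided that the frequencies satisfy an ordering condition. The condition is void for cycles such as the boundary of a potential well, and it is sharp. For Hessians of equal signature we extend the result to obstructions of every finite order. For a single connection we give a trace criterion for transverse heteroclinic orbits and show that such orbits imply nonintegrability.
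\end{abstract}

\section{Introduction}\label{s1}

Chaos obstructs integrability, but there are few settings in which an obstruction to integrability is known to produce chaos. One of them is a homoclinic loop to a saddle-center in two degrees of freedom. Building on work of Lerman \cite{L91} and Grotta Ragazzo \cite{G94}, Morales-Ruiz and Peris \cite{MP99} and Yagasaki \cite{Y03} showed that, for a loop in an invariant plane, the obstruction of the Morales--Ramis theory \cite{MR01} forces transverse homoclinic orbits to nearby periodic orbits. Here we pass from nonintegrability to chaos for cycles of saddle-centers whose frequencies may differ.

Let $H$ be a real-analytic Hamiltonian on a four-dimensional real-analytic symplectic manifold, for instance $\R^4$. A \emph{saddle-center} is an equilibrium with eigenvalues $\pm\lambda,\pm\ii\omega$, where $\lambda>0$ and $\omega\in\R\setminus\{0\}$. The Hessian of $H$ is definite on the center eigenspace, and we give $\omega$ the sign of this Hessian. A \emph{cycle} is specified by the following assumptions, with indices modulo $n\ge1$.
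\begin{itemize}
\item[(A1)] There are saddle-centers $p_1,\dots,p_n$ on $H=0$, not necessarily distinct, with eigenvalues $\pm\lambda_k,\pm\ii\omega_k$.
\item[(A2)] There are distinct nonconstant orbits $\Gamma_1,\dots,\Gamma_n$ such that $\Gamma_k$ goes from $p_k$ to $p_{k+1}$.
\end{itemize}
For small $E$ with the sign of $\omega_k$, the surface $H=E$ contains a Lyapunov periodic orbit $\gamma_k(E)$ near $p_k$. Let $v_k^{\rm s}$ and $v_k^{\rm u}$ be tangent vectors at $p_k$ pointing into $\Gamma_{k-1}$ and $\Gamma_k$, and put
\[
\epsilon_k=\sgn \mathrm{D}^2H(p_k)(v_k^{\rm s},v_k^{\rm u})\in\{1,-1\}.
\]
If the cycle lies in an invariant plane, $\epsilon_k$ is the sign of $H$ in the sector between the two separatrices. The following condition will be decisive.
\begin{itemize}
\item[(R)] $\omega_j<\omega_k$ whenever $\epsilon_j=1$ and $\epsilon_k=-1$.
\end{itemize}
It is void when all $\epsilon_k$ agree, for example when $n=1$ or when the cycle is a limit of periodic orbits in an invariant plane. For a mechanical system with an invariant line, $\epsilon_k=1$ where the cycle crosses a saddle of the potential and $\epsilon_k=-1$ where it turns back. Then (R) says that the crossed saddles have the smaller frequencies.

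Yagasaki and Yamanaka \cite{YY19}, using \cite{SY08,YY17}, considered one heteroclinic orbit from $p_-$ to $p_+$ in an invariant plane, with $\omega_+\omega_->0$. They proved that $W^{\rm u}(\gamma_-)$ and $W^{\rm s}(\gamma_+)$ intersect transversely if $\omega_+=\omega_-$ and the monodromy matrices of the normal variational equation (NVE) do not commute. A cycle is therefore chaotic if \emph{all} its connections have these properties. For $\omega_+\ne\omega_-$ the manifolds can be disjoint although the matrices do not commute, and chaos was then observed only numerically. They also left open whether a transverse heteroclinic orbit that is not part of a cycle implies nonintegrability.

We prove the following, without assuming an invariant plane.
\begin{itemize}
\item Under (R), if the monodromy matrices of \emph{one} connection do not commute, then there are horseshoes on all nearby energy surfaces on a specified side of $H=0$. The frequencies may differ in size and in sign (Theorem~\ref{t2}).
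\item For any data violating (R), this implication is false (Theorem~\ref{t3}).
\item If the $\omega_k$ have one sign, obstructions of any finite order along a distinguished family of periodic orbits also give horseshoes (Theorem~\ref{t4}).
\item For a single connection, the trace of the commutator of the monodromy matrices decides whether heteroclinic orbits exist, apart from one borderline value. A transverse heteroclinic orbit always implies nonintegrability (Theorem~\ref{t1}).
\end{itemize}
We do not prove that nonintegrability and chaos are fully equivalent under (R). Remark~\ref{rem}(iii) describes the case that remains.

The return maps we use go back to \cite{L91,MHO92}; see also \cite{G97}, which contains heteroclinic variants. The closest results on the dynamical side come from transverse foliations. Positive entropy was obtained by de Paulo and Salom\~ao \cite{PS19} for one Lyapunov orbit, by de Paulo, Hryniewicz, Kim and Salom\~ao \cite{PHKS} for several of equal action, and by Liu and Salom\~ao \cite[Proposition~6.5]{LS26} when one has strictly maximal action. These results assume that the relevant stable and unstable manifolds do not coincide. The use of area preservation, and Conley's way of obtaining transversality from analyticity \cite{C68}, are common to those papers and to this one. Our two main additions are a transcendence lemma that \emph{proves} non-coincidence, and a topological argument that allows orbits to be lost on both sides of the recurrent region.

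Section~\ref{s2} collects known material on normal forms, monodromy and first integrals. The theorems are stated and proved in Section~\ref{s3}, and Section~\ref{s4} applies them to the quartic example of \cite{YY19}.

\section{Previous results}\label{s2}

\subsection{Normal form and Poincar\'e maps}\label{s21}

\begin{Theorem}[Moser \cite{M58}, R\"ussmann \cite{R64}]
Near a saddle-center $p_k$ on $H=0$ there are real-analytic symplectic coordinates $(\xi,\eta,y_1,y_2)$ in which
\[
H=h_k(\xi\eta,I)=\lambda_k\xi\eta+\omega_kI+O\big((\xi\eta)^2+I^2\big),\qquad I=\tfrac12|y|^2 .
\]
\end{Theorem}

Write $z=(y_1-\ii y_2)/\sqrt2=\sqrt I\,\e^{\ii\theta}$ and $\mu_k=\omega_k/\lambda_k$. The functions $\xi\eta$ and $I$ are first integrals, and $\dot\xi=\xi\,\partial_1h_k$, $\dot\theta=\partial_2h_k$. Define the analytic function $a_k(E)=E/\omega_k+O(E^2)$ by $h_k(0,a_k(E))=E$. Then $\gamma_k(E)=\{\xi=\eta=0,\ I=a_k(E)\}$.

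We may assume that $\Gamma_k$ leaves along the half-axis $\xi>0$. Then $\Gamma_{k-1}$ arrives along $\epsilon_k\eta>0$. For a small $d>0$ take the sections $\Sin_k=\{\eta=\epsilon_kd\}$ and $\Sout_k=\{\xi=d\}$, with coordinates $(y,E)$. For fixed $E$ they carry the area form $dy_1\wedge dy_2$. The local stable and unstable manifolds of $\gamma_k(E)$ meet them in the circles $I=a_k(E)$.

On $H=E$ we have $\xi\eta=(a_k(E)-I)u_k(E,I)$, with $u_k$ analytic and $u_k(0,0)=\mu_k$. Hence an orbit passes from $\Sin_k$ to $\Sout_k$ exactly when
\begin{equation}\label{pass}
\epsilon_k\omega_k\,(a_k(E)-I)>0 .
\end{equation}
The passage takes the time $\log(d^2/|\xi\eta|)/\partial_1h_k$, so the local map is
\begin{equation}\label{loc}
\ell_{k,E}(\theta,I)=\big(\theta-\tilde\mu_k(E,I)\log|I-a_k(E)|+\tilde b_k(E,I),\ I\big),
\end{equation}
where $\tilde\mu_k,\tilde b_k$ are analytic at the origin and $\tilde\mu_k(0,0)=\mu_k$.

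The flow along $\Gamma_k$ gives area-preserving maps $g_{k,E}\colon\Sout_k\to\Sin_{k+1}$, analytic in $(y,E)$, with
\begin{equation}\label{glob}
g_{k,E}(y)=B_ky+O(|E|+|y|^2),\qquad B_k\colon z\mapsto\alpha_kz+\beta_k\bar z,\qquad |\alpha_k|^2-|\beta_k|^2=1 .
\end{equation}
The matrix $B_k$ is a rotation if and only if $\beta_k=0$. We call
\[
S_k(y,E)=I(g_{k,E}(y))-I(y)
\]
the \emph{splitting function} of $\Gamma_k$. The \emph{Poincar\'e map} of the cycle is the composition of all $\ell_{k,E}$ and $g_{k,E}$ in cyclic order, starting from any section. An \emph{$N$-horseshoe} is the union of the orbits through a compact invariant set on which this map has the full shift on $N\ge2$ symbols as a factor. The flow has positive topological entropy on it.

\subsection{Monodromy matrices and first integrals}\label{s22}

Let $\Gamma$ be a single heteroclinic orbit from a saddle-center $p_-$ to a saddle-center $p_+$, both on $H=0$. We use the notation above, with subscripts $\pm$ for local objects and no subscript for $g_E,B,\alpha,\beta,S$.

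The NVE is the linearized flow on $\ker dH$ modulo the Hamiltonian vector field, along the complexification of $\Gamma$. With an invariant plane it is the equation studied in \cite{YY19}. On the $\xi$-axis at $p_-$ it reads $\dot z=\ii\omega_-z$, $\dot{\bar z}=-\ii\omega_-\bar z$, so $z$ is proportional to $\xi^{\ii\mu_-}$. Likewise $z$ is proportional to $\eta^{-\ii\mu_+}$ on the $\eta$-axis at $p_+$. The transport between the sections is $B$. So, as in \cite[Lemma~3.7]{YY19}, the monodromy matrices around $p_\pm$ are, in the coordinates $(z,\bar z)$ on $\Sout_-$,
\begin{equation}\label{mon}
M_-=\diag(\e^{-2\pi\mu_-},\e^{2\pi\mu_-}),\quad
M_+=B^{-1}\diag(\e^{2\pi\mu_+},\e^{-2\pi\mu_+})B,\quad
B=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}.
\end{equation}
The off-diagonal entries of $M_+$ are $2\bar\alpha\beta\sinh2\pi\mu_+$ and $-2\alpha\bar\beta\sinh2\pi\mu_+$. Thus \emph{$M_+$ and $M_-$ commute if and only if $B$ is a rotation}.

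The system is \emph{real-meromorphically integrable} near $\overline\Gamma$ if it has a first integral $F$, meromorphic in a connected complex neighborhood of $\overline\Gamma$, with $dF\wedge dH\not\equiv0$. The same definition applies to a cycle. We will use the following local bound.

\begin{Theorem}[Cong, Llibre and Zhang \cite{CLZ11}]\label{clz}
Let a holomorphic vector field vanish at $0\in\C^N$, with eigenvalues $\sigma_1,\dots,\sigma_N$. The number of its functionally independent meromorphic first integrals near $0$ is at most the rank of $\{m\in\Z^N\mid\sum m_i\sigma_i=0\}$.
\end{Theorem}

At a saddle-center this rank is two.

\section{Main results}\label{s3}

In the first theorem $\Gamma$ need not belong to a cycle. Heteroclinic orbits \emph{along} $\Gamma$ are those given by the points of $g_E(\{I=a_-(E)\})\cap\{I=a_+(E)\}$. Transversality is always meant within the energy surface. Put
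\[
\Delta=\frac{\tr(M_-M_+M_-^{-1}M_+^{-1})-2}{\sinh^2(2\pi\mu_-)\,\sinh^2(2\pi\mu_+)} .
\]

\begin{Theorem}\label{t1}
Let $\Gamma$ be as in Section~\ref{s22}.
\begin{enumerate}
\item[(i)] The system is real-meromorphically integrable near $\overline\Gamma$ if and only if $S\equiv0$. In particular, it is nonintegrable if $M_\pm$ do not commute, or if for one small $E$ there is a transverse heteroclinic orbit from $\gamma_-(E)$ to $\gamma_+(E)$ along $\Gamma$.
\item[(ii)] Let $\omega_+\omega_->0$, and let $E/\omega_+>0$ be sufficiently small. If
\begin{equation}\label{crit}
\Delta>\Big(\frac{\omega_+}{\omega_-}-\frac{\omega_-}{\omega_+}\Big)^2,
\end{equation}
there are exactly four heteroclinic orbits from $\gamma_-(E)$ to $\gamma_+(E)$ along $\Gamma$, and they are transverse. If the reverse strict inequality holds, there are none.
\end{enumerate}
\end{Theorem}

Now consider a cycle. Condition (R) says that the interval
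\[
\mathcal I=\{x\in\R\mid\epsilon_k(x-\omega_k)>0\ \text{for all }k\}
\]
is nonempty. We call an index $*$ \emph{extremal} if $\omega_*$ is an endpoint of $\mathcal I$. Under (R) there is at least one extremal index.

\begin{Theorem}\label{t2}
Assume (A1), (A2) and (R), and suppose that the monodromy matrices of at least one $\Gamma_k$ do not commute. Let $*$ be extremal, $N\ge2$, and $\mathcal N$ a neighborhood of the cycle. For all $E$ with $E/\omega_*>0$ sufficiently small the following hold.
\begin{enumerate}
\item[(i)] The surface $H=E$ contains an $N$-horseshoe in $\mathcal N$.
\item[(ii)] If $\omega_k\neq\omega_*$ for all $k\ne *$, then $\gamma_*(E)$ has infinitely many transverse homoclinic orbits.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{t3}
Let $\lambda_k>0$, $\omega_k\ne0$ and $\epsilon_k=\pm1$, $1\le k\le n$, be any data violating (R). Then some real-analytic Hamiltonian system has a cycle with these data, lying in an invariant surface, such that the monodromy matrices of one connection do not commute and no orbit near the cycle goes twice around it. This system is nonintegrable near the cycle and has no horseshoe there.
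\end{Theorem}

For the last theorem suppose that all $\omega_k>0$; if all are negative, replace $H$ by $-H$. An extremal index $*$ is \emph{strongly extremal} if $\epsilon_*(a_k(E)-a_*(E))\ge0$ for small $E>0$ whenever $\omega_k=\omega_*$. Such an index exists under (R), because the $a_k$ are analytic.

\begin{Theorem}\label{t4}
Assume (A1), (A2), (R) and $\omega_k>0$ for all $k$, and let $*$ be strongly extremal. Suppose that some $S_k$ does not vanish identically on the hypersurface $\{I=a_*(E),\ E>0\}$. Then for every $N\ge2$ and every neighborhood $\mathcal N$ of the cycle, the surface $H=\e^{-s}$ contains an $N$-horseshoe in $\mathcal N$ for all $s$ in a subset of $(0,\infty)$ of density one.
\end{Theorem}

\begin{Remark}\label{rem}\quad
\begin{enumerate}
\item[(i)] Theorem~\ref{t1}(ii) contains Theorems~3.2(i) and~3.3 of \cite{YY19}. It shows that commuting matrices and $\omega_+\ne\omega_-$ exclude heteroclinic orbits without their hypothesis $\mu_+=\mu_-$. With an invariant plane, \eqref{crit} is a monodromy form of their condition $\det R<0$.
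\item[(ii)] Theorem~\ref{t2} covers every nearby surface that contains one of the $\gamma_k(E)$ and an orbit going around the cycle. Indeed, let $E>0$ and some $\omega_k>0$, and suppose that $\mathcal I$ has no finite positive endpoint. Then $\epsilon_j=-1$ and $\omega_j<0$ for some $j$, so \eqref{pass} fails at $p_j$. The case $E<0$ is symmetric. We make no claim about surfaces containing no $\gamma_k(E)$.
\item[(iii)] By the proof of Theorem~\ref{t1}(i), integrability near a cycle means that all $S_k$ vanish identically. Under (R) and $\omega_k>0$, a nonintegrable system therefore has horseshoes in every neighborhood of the cycle, except possibly when all $S_k$ vanish on the hypersurface $I=a_*(E)$. This imposes infinitely many conditions on the Taylor coefficients of the $g_{k,E}$, and it forces the separatrices of $\gamma_*(E)$ to be doubled. We do not know whether nonintegrable systems of this exceptional type must be chaotic.
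\end{enumerate}
\end{Remark}

The proofs of Theorems~\ref{t2} and~\ref{t4} rest on a study of the limits of the rescaled Poincar\'e maps. We work on the cylinder $(\R/2\pi\Z)\times\R$ with coordinates $(\theta,J)$; a \emph{circle} is a set $J=\mathrm{const}$. A \emph{chain} is a list of maps $L_j,K_j$, $0\le j<m$, where $m\ge1$, with the following properties.
\begin{itemize}
\item[(C1)] $L_j(\theta,J)=(\theta+\phi_j(J),J)$ is defined on $A_j=\{r_j^-<J<r_j^+\}$, where $-\infty\le r_j^-<r_j^+\le\infty$ and
\[
\phi_j(J)=b_j-\sum_lc_{jl}\log|J-d_{jl}| .
\]
The sum is finite and nonempty, and the $c_{jl}$ are real and nonzero. For each $j$ the $d_{jl}$ are distinct real numbers outside $(r_j^-,r_j^+)$, and they include the finite endpoints of this interval.
\item[(C2)] Either (a) all $d_{jl}\ne0$ and every $K_j$ has the form
\[
(\theta,J)\mapsto\big(\arg(\alpha\e^{\ii\theta}+\beta\e^{-\ii\theta}),\ J\,|\alpha\e^{\ii\theta}+\beta\e^{-\ii\theta}|^2\big),\qquad|\alpha|^2-|\beta|^2=1,\quad\beta\ne0,
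\]
or (b) every $K_j$ has the form $(\theta,J)\mapsto(\theta,J+\delta(\theta))$, with a nonzero real trigonometric polynomial $\delta$ of mean zero.
\item[(C3)] The intersection of the intervals $(r_j^-,r_j^+)$ is nonempty and has a finite endpoint $r\in\{r_0^-,r_0^+\}$.
\end{itemize}
Put $C=\{J=r\}$ and $G=K_{m-1}L_{m-1}\cdots K_1L_1K_0$, wherever this is defined. An \emph{admissible arc of index $j$} is an arc $L_jK_{j-1}\cdots L_{i+1}K_i(\sigma)$, where $0\le i\le j<m$ and $\sigma$ is a nondegenerate compact arc of a boundary circle of $A_i$ on which the composition is defined. For $i=j$ it is $\sigma$ itself.

The first lemma excludes coincidence of separatrices. It uses the residue argument of the theory of integration in finite terms; see \cite{R72}.

\begin{Lemma}\label{l1}
If $\sigma$ is an admissible arc of index $j$, then $K_j\sigma$ meets every circle in a finite set.
\end{Lemma}

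\begin{proof}
By analyticity it is enough to show that $J\circ K_j$ is not constant on $\sigma$. Shift the indices so that the initial arc has index $0$, and parametrize it by $\theta=t$. Let $(\theta_j(t),J_j(t))$ be its image of index $j$, so that $J_0$ is constant and $J_{j+1}=J\circ K_j(\theta_j,J_j)$. Put $Z_j=\e^{\ii q\theta_j}$, where $q=2$ in case (a) and $q=1$ in case (b).

By (C2), $J_{j+1}$ is a Laurent polynomial in $Z_j$ with coefficients in $\C(J_j)$, in which both positive and negative powers occur. In case (a) this uses $\alpha\beta\neq0$ and $J_j\ne0$. Moreover,
\[
Z_{j+1}=R_j(Z_j)\,Y_{j+1},\qquad Y_{j+1}=\exp\big(\ii q\,\phi_{j+1}(J_{j+1})\big),
\]
where $R_j$ is a M\"obius transformation. Inside the field of meromorphic germs at an interior value of $t$, put $Y_0=Z_0$, $\F_{-1}=\C$ and $\F_j=\F_{j-1}(Y_j)$. By induction, $J_j$, $Z_j/Y_j$ and $Y_j'/Y_j$ lie in $\F_{j-1}$, and $\F_j$ is closed under $d/dt$. So it suffices to prove that $Y_j$ is transcendental over $\F_{j-1}$.

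This is clear for $j=0$. Assume it for $j$, and suppose that $Y_{j+1}$ is algebraic of degree $\nu$ over $\F_j$. Its norm $w\in\F_j\setminus\{0\}$ satisfies
\begin{equation}\label{res}
\frac{w'}{w}=\nu\,\frac{Y_{j+1}'}{Y_{j+1}}=-\ii q\nu\sum_lc_l\,\frac{(J_{j+1}-d_l)'}{J_{j+1}-d_l},
\end{equation}
where $c_l=c_{j+1,l}$ and $d_l=d_{j+1,l}$. The Laurent polynomial $J_{j+1}-d_1$ in $Y_j$ has at least two terms. Hence it has a monic irreducible factor $P\in\F_{j-1}[Y_j]$ other than $Y_j$. This factor divides no $J_{j+1}-d_l$ with $l\ne1$.

Nor does $P$ divide $P'$. Otherwise, with $s=\deg P$, comparison of leading coefficients gives $P'=s(Y_j'/Y_j)P$. Then $P/Y_j^s$ is constant, which is impossible. Consequently the logarithmic derivative of any nonzero $u\in\F_j$ equals $(\ord_Pu)P'/P$ plus a term with no pole at $P$, while $P'/P$ does have a pole there. Now \eqref{res} gives
\[
\ord_Pw=-\ii q\nu c_1\ord_P(J_{j+1}-d_1).
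\]
The left side is an integer and the right side is nonzero and purely imaginary, a contradiction.
\end{proof}

We next record whether a point is eventually lost downward or upward. Define open sets $D_j,U_j$ by $D_{m-1}=K_{m-1}^{-1}\{J<r\}$, $U_{m-1}=K_{m-1}^{-1}\{J>r\}$ and
\[
D_{j-1}=K_{j-1}^{-1}\big(\{J<r_j^-\}\cup L_j^{-1}D_j\big),\qquad
U_{j-1}=K_{j-1}^{-1}\big(\{J>r_j^+\}\cup L_j^{-1}U_j\big).
\]
Here preimages under $L_j$ are subsets of $A_j$.

\begin{Lemma}\label{l2}
A boundary circle $\{J=d\}$ of $A_i$ meets $D_i$ if $d\le r$, and meets $U_i$ if $d\ge r$.
\end{Lemma}

\begin{proof}
Of (C3) we use only $r_j^-\le r\le r_j^+$. The two statements are then exchanged by interchanging the ends of the cylinder, and we prove the first.

For a compact set $X$ separating the two ends, let $V(X)$ be the component of its complement that contains the lower end. For large $R$ define the signed area
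\[
v(X)=\operatorname{area}\big(V(X)\cap\{J>-R\}\big)-2\pi R .
\]
The maps $K_j$ preserve $v$, as do homeomorphisms of the form $(\theta,J)\mapsto(\theta+\phi(J),J)$.

Suppose that $X_i=\{J=d\}$ misses $D_i$, where $d\le r$. We construct compact connected sets $X_j$, $i\le j<m$, such that
\begin{enumerate}
\item[(1)] $X_j$ is a countable union of admissible arcs of index $j$;
\item[(2)] $X_j$ separates the ends and $v(X_j)\le2\pi r$;
\item[(3)] $X_j\cap D_j=\emptyset$.
\end{enumerate}
The set $X_i$ has these properties. Given $X_{j-1}$ with $j\le m$, put $X=K_{j-1}X_{j-1}$. By Lemma~\ref{l1}, $X$ meets each circle in a countable set. It follows that $X$ has a point with $J<r$. For otherwise the open set $V(X)$ contains $\{J<r\}$, hence equals it by (2), and then $C\subset X$. When $j=m$ this point contradicts (3). So it remains only to construct $X_j$ for $j<m$.

By (3), $X$ misses $\{J<r_j^-\}$. Since $X$ is connected, has a point with $J<r_j^+$ and lies in no circle, it meets $A_j$. Let $X_j$ be the union of $L_j(X\cap A_j)$ and of those boundary circles of $A_j$ that $X$ meets. This set is compact and satisfies (1). To see that it is connected, collapse each of $\{J\le r_j^-\}$ and $\{J\ge r_j^+\}$ to a point. Then $L_j$ induces a homeomorphism of the quotient. The set $X_j$ is the preimage in $\overline{A_j}$ of a connected set, under a proper map with connected fibers.

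We check (2). If $X$ meets the lower boundary circle, then $v(X_j)=2\pi r_j^-\le2\pi r$. Otherwise we may alter $\phi_j$ below $X$ and extend $L_j$ to a homeomorphism of $\{J<r_j^+\}$. If $X$ also misses the upper boundary circle, then $X\subset A_j$; we alter $\phi_j$ above $X$ as well and obtain $v(X_j)=v(X)$. If $X$ meets the upper circle, then $V(X_j)\subset\{J<r_j^+\}$. The set $L_j^{-1}V(X_j)$ is connected, contains the lower end and misses $X$, so it lies in $V(X)$. Hence $v(X_j)\le v(X)$.

Finally we check (3). The set $L_j(X\cap A_j)$ misses $D_j$ by the definition of $D_{j-1}$. Let $C'$ be a boundary circle met by $X$, and suppose that it meets $D_j$. Then $D_j$ contains a vertical segment in $A_j$ ending on $C'$. Its preimage under $L_j$ is a spiral that misses $X$ and winds onto $C'$, because $\phi_j$ diverges monotonically there. Since $X$ is closed and does not contain $C'$, some vertical segment in $A_j$ ending on $C'$ also misses $X$. One turn of the spiral and a piece of this segment form an essential Jordan curve in $A_j\setminus X$, as close to $C'$ as we wish. Such a curve separates $X\cap C'$ from a given point of $X\cap A_j$. This contradicts the connectedness of $X$.
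\end{proof}

\begin{Lemma}\label{l3}
There is a compact arc of $C$ on which $G$ is defined and whose endpoints are mapped to opposite sides of $C$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l2}, some arc of $C$ meets both $D_0$ and $U_0$. We show that if an admissible arc $\sigma$ of index $j-1<m-1$ meets $D_{j-1}$ and $U_{j-1}$, then $L_jK_{j-1}$ maps a subarc of $\sigma$ to an arc meeting $D_j$ and $U_j$. The lemma then follows by induction and the definition of $D_{m-1}$ and $U_{m-1}$.

By Lemma~\ref{l1}, the boundary circles of $A_j$ cut $K_{j-1}\sigma$ into finitely many pieces. Label a piece ``down'' if it meets $\{J<r_j^-\}\cup L_j^{-1}D_j$, and ``up'' if it meets $\{J>r_j^+\}\cup L_j^{-1}U_j$. Both labels occur.

Suppose that a piece in $A_j$ ends on the lower circle. Its image under $L_j$ is a spiral accumulating on that whole circle. The circle meets the open set $D_j$ by Lemma~\ref{l2}, so the piece is labeled ``down''. Thus every piece adjacent to a cut point on the lower circle is labeled ``down''. Similarly, every piece adjacent to a cut point on the upper circle is labeled ``up''.

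Consecutive pieces therefore share a label, and so some piece carries both. This piece lies in $A_j$, and a compact part of it gives the required subarc.
\end{proof}

\begin{Lemma}\label{l4}
Let $N\ge2$. Arbitrarily close to $C$ there are a compact annulus $A'\subset A_0$ and a compact rectangle $Q\subset A'$ in the domain of $G$ with the following property. If $G'$ and $L'$ are embeddings sufficiently $C^0$-close to $G|_Q$ and $L_0|_{A'}$, then $L'G'$ has a compact invariant set in $Q$ with the full shift on $N$ symbols as a factor.
\end{Lemma}

\begin{proof}
This is the usual construction of a topological horseshoe; compare \cite{KY01}. Assume $r=r_0^-$, the other case being symmetric. By Lemma~\ref{l3} there is a rectangle $[\theta_1,\theta_2]\times[r,r+2\rho]$ in the domain of $G$, with $\theta_2-\theta_1<2\pi$ and $\rho$ small, such that $J\circ G<r$ on one vertical side and $J\circ G>r+2\rho$ on the other. On it a lift of $\theta\circ G$ is bounded in absolute value by some $R$. Choose $\rho'\in(0,\rho/2)$ with
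\[
|\phi_0(r+2\rho')-\phi_0(r+\rho)|>2R+2\pi(N+2),
\]
and put $A'=\{r+\rho'\le J\le r+2\rho\}$ and $Q=[\theta_1,\theta_2]\times[r+\rho',r+2\rho]$.

Call a path in $Q$ \emph{crossing} if it joins the vertical sides. Every crossing path has a subpath along which $J\circ G$ runs from one end of $[r+2\rho',r+\rho]$ to the other within this interval. The lifted image of this subpath under $L_0G$ stays in the interior of the lift of $A'$. It runs across $N$ lifts of $Q$, which do not depend on the path. All the inequalities involved are strict, so the same holds for $L'G'$.

Let $Q_1,\dots,Q_N$ be the disjoint compact sets of points of $Q\cap G'^{-1}A'$ that the lift of $L'G'$ sends into these $N$ lifts. For every $i$, each crossing path has a subpath in $Q_i$ whose image is crossing. By induction every finite itinerary through the $Q_i$ is realized, and by compactness so is every bi-infinite one. The itinerary map is the required factor map.
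\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorem~\ref{t1}]
(i) Let $I_\pm$ be the function $I$ near $p_\pm$, continued along $\Gamma$ by the flow. If $S\equiv0$, then $I_-=I_+$ is an analytic first integral near $\overline\Gamma$, independent of $H$.

Conversely, let $F$ be a meromorphic first integral independent of $H$. Theorem~\ref{clz} gives $dF\wedge dH\wedge dI_\pm\equiv0$ near $p_\pm$, and hence along $\Gamma$ by analytic continuation. Therefore $dH\wedge dI_-\wedge dI_+\equiv0$. This means that $g_E$ maps each circle $I=\mathrm{const}$ onto such a circle. The two circles enclose the same area, so $S\equiv0$.

If $S\equiv0$, then $B$ is a rotation, so $M_\pm$ commute. Moreover, $g_E(\{I=a_-\})$ and $\{I=a_+\}$ are then equal or disjoint. This proves the last assertion of (i).

(ii) For $X=\diag(x,x^{-1})$ and $Y\in\mathrm{SL}(2,\C)$ we have $\tr(XYX^{-1}Y^{-1})=2-Y_{12}Y_{21}(x-x^{-1})^2$. Hence \eqref{mon} gives
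\[
\Delta=16|\alpha\beta|^2=(\rho-\rho^{-1})^2,\qquad\rho=(|\alpha|+|\beta|)^2\ge1 .
\]
By \eqref{glob}, the function $(I\circ g_E-a_+(E))/a_-(E)$ on the circle $I=a_-(E)$ converges in $C^1$, as $E\to0$, to
\[
|\alpha\e^{\ii\theta}+\beta\e^{-\ii\theta}|^2-\frac{\omega_-}{\omega_+}
=\frac{\rho+\rho^{-1}}2+\frac{\rho-\rho^{-1}}2\cos(2\theta-\theta_0)-\frac{\omega_-}{\omega_+}
\]
for a constant $\theta_0$. The limit has exactly four zeros, all simple, if $\rho^{-1}<\omega_-/\omega_+<\rho$. This condition is \eqref{crit}. The limit has no zero if $\omega_-/\omega_+\notin[\rho^{-1},\rho]$, which is the reverse strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Put $\sigma=\sgn\omega_*$. It suffices to show that every sequence $E\to0$ of sign $\sigma$ has a subsequence along which the conclusions eventually hold. Choose one along which all $\mu_k\log|E|$ converge modulo $2\pi$, and rescale by $J=I/|E|$.

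By \eqref{glob}, $g_{k,E}$ converges on compact subsets of $\{J>0\}$ to the map in (C2)(a) with coefficients $\alpha_k,\beta_k$, except that $\beta_k$ may vanish. By \eqref{pass} and \eqref{loc}, $\ell_{k,E}$ converges on compact subsets of $\{J>0,\ \epsilon_k(\sigma-\omega_kJ)>0\}$ to
\[
(\theta,J)\mapsto\big(\theta+b_k-\mu_k\log|J-\sigma/\omega_k|,\ J\big)
\]
for a constant $b_k$. We regard this limit as defined for all real $J$ with $\epsilon_k(\sigma-\omega_kJ)>0$. For $J>0$ these $n$ inequalities together say that $\sigma/J\in\mathcal I$. So they define a nonempty interval with endpoint $r=1/|\omega_*|$.

By hypothesis some $\beta_k$ is nonzero. Take the limits of the $g_{k,E}$ with $\beta_k\ne0$ as the maps $K_j$. Compose the twists and rotations between two consecutive ones into one map $L_j$, numbered so that $p_*$ contributes to $L_0$. Logarithms with the same singular point have the same $\omega_k$, so their coefficients have the same sign and do not cancel. We thus obtain a chain of type (a), whose maps preserve $\{J>0\}$.

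Lemma~\ref{l4} now gives an $N$-horseshoe for all small $E$ in the subsequence. On it $I=O(|E|)$ at every section, so it lies in $\mathcal N$. This proves (i).

Under the hypothesis of (ii), the factors of $L_0$ other than the one from $p_*$ are defined near $C$ and preserve $J$. Let $G_E\colon\Sout_*\to\Sin_*$ be the map once around the cycle, and $C_E=\{I=a_*(E)\}$. By Lemma~\ref{l3} and the convergence above, $G_E$ maps some arc of $C_E$ to an arc with points on both sides of $C_E$. Since $G_E$ is analytic, $G_E(C_E)$ crosses $C_E$ with contact of finite odd order, and so does $G_E^{-1}(C_E)$.

We finish by Conley's argument \cite{C68}. There are analytic half-arcs of $W^{\rm u}(\gamma_*)$ in $\Sin_*$ and of $W^{\rm s}(\gamma_*)$ in $\Sout_*$ that start on $C_E$ and enter the region \eqref{pass}. Put $x=\log|I-a_*(E)|$. By their Puiseux expansions, both half-arcs are graphs $\theta=\theta(x)$ near $x=-\infty$, with $\theta$ bounded and $d\theta/dx\to0$. By \eqref{loc}, $\ell_{*,E}$ maps the first to a graph whose slope tends to $-\tilde\mu_*(E,a_*(E))\ne0$. Modulo $2\pi$, this graph meets the second half-arc transversely infinitely often.
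\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
For each $k$ take a copy of $\R^4$ with $H=\lambda_k\xi\eta+\omega_kI$ and the two sections of Section~\ref{s21}. Flowing for time $t$ from the point $(y,E)$ of a section gives symplectic flow-box coordinates $(t,E,y)$. Keep a thin neighborhood of the two half-axes, cut off just beyond the sections. Given matrices $B_k\in\mathrm{SL}(2,\R)$, identify the flow box at $\Sout_k$ with that at $\Sin_{k+1}$ by $(t,E,y)\mapsto(t,E,B_ky)$. After shrinking around the cycle we have a real-analytic symplectic manifold and a Hamiltonian with the prescribed data. The surface $y=0$ is invariant, $a_k(E)=E/\omega_k$ and $g_{k,E}=B_k$.

Since (R) fails, there are $j,k$ with $\epsilon_j=1$, $\epsilon_k=-1$ and $\omega_j\ge\omega_k$. Let $B_k$ not be a rotation, and let all other $B_i$ be the identity. The monodromy matrices of $\Gamma_k$ do not commute, so the system is nonintegrable by Theorem~\ref{t1}. An orbit that passes $p_j$ and then $p_k$ has the same value of $I$ at both. By \eqref{pass} it would satisfy $\omega_jI<E<\omega_kI$, which is impossible.
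\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
By Theorem~\ref{t2} we may assume that all $B_k$ are rotations. Put $\varepsilon=\sqrt E$. By \eqref{glob}, $S_k$ is $\varepsilon^3$ times an analytic function of $(\theta,I/\varepsilon^2,\varepsilon)$ near $I/\varepsilon^2=1/\omega_*$, $\varepsilon=0$. The hypothesis gives an integer $\nu\ge3$ such that, on $I=a_*(E)$,
\[
S_k=\varepsilon^\nu\delta_k(\theta)+O(\varepsilon^{\nu+1}),
\]
where the $\delta_k$ are trigonometric polynomials, not all zero. As $g_{k,E}$ preserves the area enclosed by this circle, $\oint S_k\,d(\theta\circ g_{k,E})=0$. So each $\delta_k$ has mean zero.

Rescale by $I=a_*(E)+\varepsilon^\nu J$. Since $\partial S_k/\partial I=O(\varepsilon)$, the map $g_{k,E}$ converges on compact sets to
\[
(\theta,J)\mapsto(\theta+\mathrm{const},\ J+\delta_k(\theta)).
\]
Let $\nu_k\in[2,\infty]$ be the order of $a_k-a_*$ in $\varepsilon$. Put $s=-\log E$ and $\tau_k=\frac12\mu_k\min(\nu_k,\nu)>0$. There are two kinds of local maps.
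\begin{itemize}
\item If $\nu_k<\nu$, then \eqref{pass} holds for bounded $J$, because $*$ is strongly extremal. The map $\ell_{k,E}$ shifts $\theta$ by $\tau_ks+\mathrm{const}+o(1)$.
\item If $\nu_k\ge\nu$, then $\omega_k=\omega_*$, hence $\epsilon_k=\epsilon_*$ by (R). Write $a_k-a_*=\varepsilon^\nu(d_k+o(1))$, so that $\epsilon_*d_k\ge0$ and $d_*=0$. On compact subsets of $\{\epsilon_*(d_k-J)>0\}$, the map $\ell_{k,E}$ shifts $\theta$ by $\tau_ks-\mu_k\log|J-d_k|+\mathrm{const}+o(1)$.
\end{itemize}
The half-lines in the second case intersect in a half-line with endpoint $r=0$.

The phases $\varphi(s)=(\tau_ks)_k$ are equidistributed in a subtorus $T$ of $(\R/2\pi\Z)^n$, and each $\varphi\in T$ determines limit maps. Between two consecutive indices of the second kind, these maps compose to $(\theta,J)\mapsto(\theta+\mathrm{const},J+\delta(\theta))$. For $\varphi=\varphi(s)$,
\[
\delta(\theta)=\sum_k\delta_k(\theta+\mathrm{const}_k+t_ks),
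\]
where the sum runs over the connections in this stretch. The $t_k$ are successive partial sums of the positive numbers $\tau_i$, so they are distinct.

Choose a stretch containing a nonzero $\delta_k$. A suitable Fourier coefficient of its $\delta$ is then a nontrivial exponential sum in $s$, that is, a nonzero trigonometric polynomial on $T$. It is nonzero on an open set $O\subset T$ of full Haar measure.

For $\varphi\in O$, absorb the rotations into the twists and merge twists across the stretches with $\delta\equiv0$. Since all $\mu_k>0$, no logarithms cancel, and we obtain a chain of type (b). Let $O'\subset O$ be compact. Lemma~\ref{l4} and the subsequence argument in the proof of Theorem~\ref{t2} give an $N$-horseshoe in $\mathcal N$ for all large $s$ with $\varphi(s)\in O'$. The interior of $O'$ can have measure arbitrarily close to one, so equidistribution completes the proof.
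\end{proof}

\section{Example}\label{s4}

We return to the Hamiltonian of \cite[Section~4]{YY19},
\[
H=\tfrac12(v_1^2+v_2^2)+\tfrac12(x_1^2+\omega^2x_2^2)-\tfrac14(x_1^4+x_2^4)-\tfrac12\kappa_1x_1x_2^2-\tfrac12\kappa_2x_1^2x_2^2 ,
\]
where $v_i$ is conjugate to $x_i$ and $\omega^2-\kappa_2>|\kappa_1|$. The parameters $\kappa_1,\kappa_2$ are called $\beta_1,\beta_2$ there. The points $p_\pm$ with $x=(\pm1,0)$ and $v=0$ are saddle-centers on $H=\frac14$, with frequencies $\omega_\pm=\sqrt{\omega^2\mp\kappa_1-\kappa_2}$. Two heteroclinic orbits in the plane $x_2=v_2=0$ form a cycle. It bounds the potential well, so $\epsilon_\pm=-1$ and $\mathcal I=(-\infty,\min\omega_\pm)$.

By \cite[Lemma~4.1]{YY19}, the monodromy matrices can commute only if
\begin{equation}\label{exc}
\kappa_1=0\quad\text{and}\quad\kappa_2=\tfrac12l(l-1)\quad\text{for a positive integer }l .
\end{equation}
Theorem~\ref{t2}, applied to $H-\frac14$, gives the following.

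\begin{Proposition}
If \eqref{exc} fails, then for all sufficiently small $E>0$ the surface $H=\frac14+E$ contains a horseshoe. If $\kappa_1\ne0$, the Lyapunov orbit near the saddle-center with $x_1=\sgn\kappa_1$ has infinitely many transverse homoclinic orbits on each of these surfaces.
\end{Proposition}

In \cite{YY19} chaos was proved for those parameters for which transverse heteroclinic orbits exist, and a parameter region without such orbits was exhibited. At one point of that region, with $\kappa_1>0$, the authors observed numerically that $W^{\rm s}(\gamma_+)$ and $W^{\rm u}(\gamma_+)$ still cross \cite[Fig.~6(c)]{YY19}. The proposition proves that this happens, at small energies, for every admissible choice of parameters with $\kappa_1>0$.

\end{document}
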